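\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{stmaryrd}
\usepackage[final,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tor}{\mathbb{T}_n^d}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the scaling limit for random burning\\of the Euclidean torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fire spreads at unit speed in the discrete torus $\mathbb{T}_n^d$, and at each step a new source is lit at a uniformly chosen unburned vertex.
Blanc and Contat proved that the density of unburned vertices has a scaling limit described by a generalised Blasius equation, and that the torus is burned in $(T+o(1))\cdot n^{d/(d+1)}$ steps, where $T$ is the explosion time of that equation.
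We give a short and self-contained proof of both statements.
It rests on one exact identity, for the number of vertices that the first $i$ sources do not reach by step $k$.
The argument needs no auxiliary burning process and no information on the blow-up rate of the equation.
\end{abstract}

\section*{Introduction and main results}

To \emph{burn} a finite graph, one lights a vertex at each step, while the fires lit earlier advance along the edges at unit speed.
The least number of steps in which every vertex can be reached is the \emph{burning number}, a parameter that goes back to Alon \cite{alon} and owes its name to Bonato, Janssen and Roshanbin \cite{bjr}.
Mitsche, Pra\l{}at and Roshanbin \cite{mpr} asked how long it takes when the sources are chosen at random.
For the path on $n$ vertices, with each source uniform among the unburned vertices, they showed that the answer has order $\sqrt{n}$.
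Blanc and Contat \cite{torus} then found the exact asymptotics on the torus, in every dimension.
The purpose of this note is to give a simpler proof of their theorem.

\paragraph{Random burning of the discrete Euclidean torus.}
Let $d\geq1$ be a fixed integer.
We write $\dist$ for the graph distance on $\Tor=\mathbb{Z}^d/n\mathbb{Z}^d$, and $\overline{B}(x,r)$ for its closed balls.
Given random sources $Y_1,Y_2,\ldots\in\Tor$, the burned set at step $k\geq0$ and the random burning number are
\[\mathcal{B}_n(k)=\bigcup_{j=1}^k\overline{B}(Y_j,k-j)\quad\text{and}\quad\tau_n=\min\left\{k\geq0:\mathcal{B}_n(k)=\Tor\right\}.\]
We assume throughout that the sources follow the \emph{rejection sampling} rule: given $Y_1,\ldots,Y_k$, the source $Y_{k+1}$ is uniform on $\Tor\setminus\mathcal{B}_n(k)$ whenever this set is non-empty.
The sources after step $\tau_n$ play no role.
The relevant time scale is
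\[N=n^{d/(d+1)},\quad\text{so that}\quad N^{d+1}=n^d,\]
and we denote the rescaled density of unburned vertices by
\[\rho_n(t)=\frac{\#\left(\Tor\setminus\mathcal{B}_n(\lfloor tN\rfloor)\right)}{n^d}\quad\text{for $t\geq0$.}\]
Its limit is expressed through the maximal solution $y:{[0,T[}\rightarrow\mathbb{R}$ of the \emph{generalised Blasius equation}
\begin{equation}\label{eq:blasius}
y^{(d+1)}=2^d\cdot y\cdot y^{(d)},\qquad y(0)=\ldots=y^{(d-1)}(0)=0,\qquad y^{(d)}(0)=1.
\end{equation}

\begin{thm}[{Blanc and Contat \cite[Theorem 2]{torus}}]\label{thm:main}
The explosion time $T$ is finite, and the following convergences hold in probability as $n\to\infty$:
\begin{equation}\label{eq:time}
\frac{\tau_n}{n^{d/(d+1)}}\longrightarrow T,
\end{equation}
\begin{equation}\label{eq:functional}
\sup_{t\in[0,T[}\left|\rho_n(t)-\frac{1}{y^{(d)}(t)}\right|\longrightarrow0.
\end{equation}
\end{thm}

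In \cite{torus}, the convergence \eqref{eq:functional} is obtained by coupling the process with an infinite sequence of auxiliary burning processes, which mimic a Picard iteration.
Each of them is analysed by a second moment computation and a truncated multiplicative martingale, and the two limits are then exchanged.
The upper bound in \eqref{eq:time} is a separate argument, with a tree of nested partitions, Poissonisation and Chernoff bounds.
It relies on the estimate $y^{(d)}(t)\asymp(T-t)^{-(d+1)}$, which is proved in the companion paper \cite{blasius} through the study of a Lotka--Volterra system.

Our proof uses none of these ingredients, and quotes no result from either paper.
It also gives slightly more: an error of order $N^{-1/2}$ for the density at each time before $T$ (Proposition~\ref{prop:density}), a bound on the expected remaining time which holds for every $n$ and at every step (Proposition~\ref{prop:remaining}), and convergence in $L^1$ in \eqref{eq:time}.

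\paragraph{Idea of the proof.}
The number of unburned vertices does not obey a closed equation, because its decrease depends on the boundary of the burned set.
We therefore fix a deadline $k$, and count the vertices that the first $i$ sources will not reach by step $k$.
Call their number $W_{i,k}$; in particular, $W_{i,i}$ vertices are unburned at step $i$.
Lemma \ref{lem:step} states that, conditionally on the past, source $i+1$ removes on average exactly
\[\#\overline{B}(0,k-i-1)\cdot\frac{W_{i,k}}{W_{i,i}}\]
of these $W_{i,k}$ vertices.
This system is closed, and no geometry remains in it except the volume of balls.
Combined with Grönwall's lemma, it gives \eqref{eq:functional}.
The same identity shows that when $V$ vertices are unburned, a fixed fraction of them is burned, on average, within $O(V^{1/(d+1)})$ steps, and this gives \eqref{eq:time}.

\paragraph{Earlier ideas used here.}
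A vertex is unburned exactly when its backward space-time cone contains no source.
This point of view is classical in the theory of crystallisation; see Kolmogorov \cite{kolmogorov} and Cahn \cite{cahn}.
The inclusion \eqref{eq:cone} below is used in \cite[proof of Proposition 2]{torus}, for the auxiliary processes and for one or two vertices at a time.
What we add is to sum it over all vertices, for the original process, and to treat all deadlines together.
The comparison with the limit then follows the differential equation method of Kurtz \cite{kurtz} and Wormald \cite{wormald}.
The integral form \eqref{eq:integral} of \eqref{eq:blasius} comes from \cite{blasius,torus}.
Finally, Proposition \ref{prop:remaining} is a probabilistic recurrence in the spirit of Karp \cite{karp}, and a discrete counterpart of the proof that $T<\infty$ in \cite[Proposition 2]{blasius}.

\section{Deterministic estimates}\label{sec:deterministic}

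We need two elementary facts, one about balls and one about \eqref{eq:blasius}.
Let $v(r)=\#\overline{B}(0,r)$ be the volume of a ball of integer radius $r\geq0$ in $\Tor$, and let $\omega=2^d/d!$ be the Lebesgue measure of the unit ball of $\left(\mathbb{R}^d,\|\cdot\|_1\right)$.
We write $x_+=\max(x,0)$, and $\llbracket a,b\rrbracket$ for the set of integers in $[a,b]$.

\begin{claim}\label{claim:balls}
If $r<n/2$, then $\omega\cdot(r-d/2)_+^d\leq v(r)\leq\omega\cdot(r+d/2)^d$.
Moreover, if $\ell\in\llbracket1,n\rrbracket$ and $r\geq d\ell$, then $v(r)\geq\ell^d$.
\end{claim}

\begin{proof}
For $r<n/2$, the volume $v(r)$ is the number of $x\in\mathbb{Z}^d$ with $\|x\|_1\leq r$.
The union of the unit cubes centred at these points lies between the $1$-norm balls of radii $(r-d/2)_+$ and $r+d/2$.
For the second assertion, the cube $\llbracket0,\ell-1\rrbracket^d$ projects injectively into $\overline{B}(0,d\ell)$.
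\end{proof}

\begin{claim}\label{claim:blasius}
The smooth function $f=y^{(d)}$ is an increasing bijection from $[0,T[$ to $[1,\infty[$, and
\begin{equation}\label{eq:integral}
f(t)=\exp\left(\omega\cdot\int_0^t(t-r)^d\cdot f(r)\,\mathrm{d}r\right)\quad\text{for all $t\in[0,T[$.}
\end{equation}
\end{claim}

\begin{proof}
Since $f'=2^d\cdot y\cdot f$ and $f(0)=1$, we have $f(t)=\exp\big(2^d\int_0^ty\big)$.
Taylor's formula with integral remainder, applied to $t\mapsto\int_0^ty$, turns this into \eqref{eq:integral}.
As $f>0$, the right-hand side of \eqref{eq:integral} is strictly increasing, and so $f\geq1$.
It remains to see that $f$ is unbounded.
If $T=\infty$, this follows from \eqref{eq:integral} and $f\geq1$.
If $T<\infty$ and $f$ were bounded, then $y^{(d-1)},\ldots,y$ would be bounded too, and the solution would extend beyond $T$.
\end{proof}

\section{Rejection sampling}\label{sec:rejection}

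This section contains the proof of Theorem \ref{thm:main}.
We establish the key identity in Subsection \ref{subsec:step}, and deduce \eqref{eq:functional} and \eqref{eq:time} from it in Subsections \ref{subsec:functional} and \ref{subsec:time} respectively.

\subsection{A one-step identity}\label{subsec:step}

Let $\F_i=\sigma(Y_1,\ldots,Y_i)$.
For $0\leq i\leq k$, define the $\F_i$-measurable quantities
\[U_{i,k}=\Tor\setminus\bigcup_{j=1}^i\overline{B}(Y_j,k-j),\qquad W_{i,k}=\#U_{i,k},\qquad V_i=W_{i,i}.\]
Thus $U_{i,i}$ is the unburned set at step $i$.
Its size $V_i$ is non-increasing in $i$, and $W_{i,k}\leq V_i$.
With the convention $0/0=0$, we set
\[q_{i,k}=\frac{W_{i,k}}{V_i}\in[0,1],\]
so that $W_{i,k}=q_{i,k}\cdot V_i$ in all cases.

\begin{lem}\label{lem:step}
For all $0\leq i<k$, we have $0\leq W_{i,k}-W_{i+1,k}\leq v(k-i-1)$, and
\begin{equation}\label{eq:step}
\E\left[W_{i,k}-W_{i+1,k}\,\middle|\,\F_i\right]=v(k-i-1)\cdot q_{i,k}.
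\end{equation}
\end{lem}

\begin{proof}
The set $U_{i+1,k}$ is obtained from $U_{i,k}$ by removing the ball $\overline{B}(Y_{i+1},k-i-1)$, whence the first assertion.
If $V_i=0$, then both sides of \eqref{eq:step} vanish.
Otherwise, note that
\begin{equation}\label{eq:cone}
\overline{B}(x,k-i-1)\subset U_{i,i}\quad\text{for all $x\in U_{i,k}$.}
\end{equation}
Indeed, if $z$ is in this ball and $j\leq i$, then $\dist(z,Y_j)\geq\dist(x,Y_j)-(k-i-1)>i-j$.
Now, a vertex $x\in U_{i,k}$ is removed if and only if $Y_{i+1}\in\overline{B}(x,k-i-1)$.
Given $\F_i$, the source $Y_{i+1}$ is uniform on $U_{i,i}$, so by \eqref{eq:cone} this has conditional probability $v(k-i-1)/V_i$.
Summing over $x\in U_{i,k}$ gives \eqref{eq:step}.
\end{proof}

\subsection{Functional convergence}\label{subsec:functional}

The main step towards \eqref{eq:functional} is the following estimate at fixed times.

\begin{prop}\label{prop:density}
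For each $\theta\in[0,T[$, we have
\[\max_{0\leq k\leq\theta N}\E\left|\frac{V_k}{n^d}-\frac{1}{f(k/N)}\right|=O\left(N^{-1/2}\right)\quad\text{as $n\to\infty$.}\]
\end{prop}

\begin{proof}
Let $K=\lfloor\theta N\rfloor$, and take $n$ large enough that $K<n/2$.
All indices below lie in $\llbracket0,K\rrbracket$, and all constants depend only on $d$ and $\theta$.
By Claim \ref{claim:balls} and $n^d=N^{d+1}$, we have for $j<k$
\begin{equation}\label{eq:a}
a_{j,k}:=\frac{v(k-j-1)}{n^d}=\frac{\omega}{N}\cdot\left(\frac{k-j}{N}\right)^d+O\left(N^{-2}\right)=O\left(N^{-1}\right).
\end{equation}

\emph{The random system.}
Set $w_{i,k}=W_{i,k}/n^d$, so that $w_{0,k}=1$.
By Lemma \ref{lem:step}, for $i\leq k$ we can write
\begin{equation}\label{eq:random}
w_{i,k}=1-\sum_{j=0}^{i-1}a_{j,k}\cdot q_{j,k}+M_{i,k},
\end{equation}
where $(M_{i,k})_{0\leq i\leq k}$ is a martingale started at $0$, with $|M_{j+1,k}-M_{j,k}|\leq a_{j,k}$.
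Its increments are orthogonal, so $\E[M_{i,k}^2]=O(N^{-1})$, and hence $\E|M_{i,k}|=O(N^{-1/2})$.

\medskip

\emph{The deterministic system.}
For $0\leq s\leq t\leq\theta$, consider the smooth function
\[\varphi(s,t)=\exp\left(-\omega\cdot\int_0^s(t-r)^d\cdot f(r)\,\mathrm{d}r\right).\]
It satisfies $\varphi(0,t)=1$ and $\partial_s\varphi(s,t)=-\omega\cdot(t-s)^d\cdot f(s)\cdot\varphi(s,t)$, and \eqref{eq:integral} says that $\varphi(s,s)=1/f(s)$.
Write $\varphi_{j,k}=\varphi(j/N,k/N)$ and $f_j=f(j/N)$.
By Taylor's formula and \eqref{eq:a}, we have $\varphi_{j+1,k}-\varphi_{j,k}=-a_{j,k}\cdot f_j\cdot\varphi_{j,k}+O(N^{-2})$ for $j<k$.
Summing over $j$, we get for $i\leq k$
\begin{equation}\label{eq:deterministic}
\varphi_{i,k}=1-\sum_{j=0}^{i-1}a_{j,k}\cdot f_j\cdot\varphi_{j,k}+O\left(N^{-1}\right).
\end{equation}

\emph{Comparison.}
Let $e_i=\max_{k\in\llbracket i,K\rrbracket}\E|w_{i,k}-\varphi_{i,k}|$.
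Since $w_{j,k}=q_{j,k}\cdot w_{j,j}$ and $f_j\cdot\varphi_{j,j}=1$, we have
\[q_{j,k}-f_j\cdot\varphi_{j,k}=f_j\cdot\big((w_{j,k}-\varphi_{j,k})-q_{j,k}\cdot(w_{j,j}-\varphi_{j,j})\big).\]
As $q_{j,k}\in[0,1]$, it follows that $\E|q_{j,k}-f_j\cdot\varphi_{j,k}|\leq2f(\theta)\cdot e_j$.
Note that this requires no lower bound on the random denominator $V_j$.
Subtracting \eqref{eq:deterministic} from \eqref{eq:random}, we find a constant $C$ such that
\[e_i\leq\frac{C}{\sqrt{N}}+\frac{C}{N}\cdot\sum_{j=0}^{i-1}e_j\quad\text{for all $i\in\llbracket0,K\rrbracket$.}\]
By induction, $e_i\leq CN^{-1/2}\cdot(1+C/N)^i\leq C\mathrm{e}^{C\theta}\cdot N^{-1/2}$.
This is the result, because $w_{i,i}=V_i/n^d$ and $\varphi_{i,i}=1/f(i/N)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:functional}]
By Proposition \ref{prop:density} and the continuity of $f$, we have
\begin{equation}\label{eq:pointwise}
\rho_n(t)\longrightarrow\frac{1}{f(t)}\quad\text{in $L^1$, for each $t\in[0,T[$.}
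\end{equation}
Uniformity comes from monotonicity.
Given an integer $L\geq1$, Claim \ref{claim:blasius} provides times $t_0<\ldots<t_{L-1}$ in $[0,T[$ with $1/f(t_j)=1-j/L$; in particular $t_0=0$.
Both $\rho_n$ and $1/f$ are non-negative and non-increasing, so
\[\sup_{t\in[0,T[}\left|\rho_n(t)-\frac{1}{f(t)}\right|\leq\frac{1}{L}+\max_{0\leq j<L}\left|\rho_n(t_j)-\frac{1}{f(t_j)}\right|.\]
The maximum tends to $0$ in probability by \eqref{eq:pointwise}, and $L$ is arbitrary.
\end{proof}

\subsection{Asymptotic behaviour of the random burning number}\label{subsec:time}

To pass from \eqref{eq:functional} to \eqref{eq:time}, we must rule out that a small unburned set survives for a long time.
The next proposition does so, whatever the shape of that set.

\begin{prop}\label{prop:remaining}
For all $n\geq1$ and $k\geq0$, we have almost surely
\[\E\left[(\tau_n-k)_+\,\middle|\,\F_k\right]\leq12d\cdot V_k^{1/(d+1)}.\]
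\end{prop}

\begin{proof}
Fix $n$, and let $\Gamma\geq0$ be the smallest constant such that the inequality holds for all $k$ with $\Gamma$ in place of $12d$.
This constant is finite.
Indeed, the left-hand side vanishes when $V_k=0$, and $\tau_n\leq n^d$ because each step up to $\tau_n$ burns a new vertex.

Fix $k$, and condition on values of $Y_1,\ldots,Y_k$ that have positive probability and for which $V:=V_k\geq1$.
Denote by $\E'$ the resulting expectation, and set
\[\ell=\left\lceil V^{1/(d+1)}\right\rceil\in\llbracket1,n\rrbracket\quad\text{and}\quad m=k+2d\ell.\]
For $i\in\llbracket k,m-1\rrbracket$, we have $V_i\leq V$, hence $q_{i,m}\geq W_{i,m}/V$.
Lemma \ref{lem:step} then gives
\[\E'[W_{i+1,m}]\leq\left(1-\frac{v(m-i-1)}{V}\right)\cdot\E'[W_{i,m}]\leq\exp\left(-\frac{v(m-i-1)}{V}\right)\cdot\E'[W_{i,m}].\]
We iterate this from $W_{k,m}\leq V$.
By Claim \ref{claim:balls}, we have $\sum_{r=0}^{2d\ell-1}v(r)\geq d\ell\cdot\ell^d\geq dV$, and we obtain $\E'[V_m]\leq\mathrm{e}^{-d}\cdot V$.
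By Jensen's inequality, and since $\mathrm{e}^{-d/(d+1)}\leq\mathrm{e}^{-1/2}\leq2/3$, this yields
\[\E'\left[V_m^{1/(d+1)}\right]\leq\frac{2}{3}\cdot V^{1/(d+1)}.\]
Now use $(\tau_n-k)_+\leq2d\ell+(\tau_n-m)_+$, the bound $\ell\leq2V^{1/(d+1)}$, and the definition of $\Gamma$ at step $m$:
\[\E'\left[(\tau_n-k)_+\right]\leq2d\ell+\Gamma\cdot\E'\left[V_m^{1/(d+1)}\right]\leq\left(4d+\frac{2\Gamma}{3}\right)\cdot V^{1/(d+1)}.\]
By minimality, $\Gamma\leq4d+2\Gamma/3$, that is, $\Gamma\leq12d$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:time}]
\emph{Lower bound.}
For each $t\in[0,T[$, since $1/f(t)>0$, the convergence \eqref{eq:pointwise} gives
\begin{equation}\label{eq:lower}
\mathbb{P}(\tau_n\leq tN)=\mathbb{P}(\rho_n(t)=0)\longrightarrow0\quad\text{as $n\to\infty$.}
\end{equation}
On the other hand, Proposition \ref{prop:remaining} with $k=0$ reads $\E[\tau_n]\leq12d\cdot N$.
Together with \eqref{eq:lower}, this forces $t\leq12d$ for every $t<T$, so $T$ is finite.
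Moreover, $\E[(T-\tau_n/N)_+]\leq T-t+T\cdot\mathbb{P}(\tau_n\leq tN)$.
Letting $n\to\infty$ and then $t\to T^-$, we get $\E[(T-\tau_n/N)_+]\to0$.

\medskip

\emph{Upper bound.}
For $t\in[0,T[$, apply Proposition \ref{prop:remaining} with $k=\lfloor tN\rfloor$, for which $V_k=N^{d+1}\cdot\rho_n(t)$.
By Jensen's inequality and \eqref{eq:pointwise}, we have
\[\E\left[\left(\frac{\tau_n}{N}-T\right)_+\right]\leq\frac{\E[(\tau_n-k)_+]}{N}\leq12d\cdot\E[\rho_n(t)]^{1/(d+1)}\underset{n\to\infty}{\longrightarrow}\frac{12d}{f(t)^{1/(d+1)}}.\]
By Claim \ref{claim:blasius}, the last quantity tends to $0$ as $t\to T^-$.
Therefore $\tau_n/N\to T$ in $L^1$, hence in probability, and Theorem \ref{thm:main} is proved.
\end{proof}

\end{document}
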